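\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{dsfont}
\usepackage{tikz}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand\R{\mathbb{R}}
\newcommand\lam{\lambda}
\newcommand\Lam{\Lambda}
\newcommand\Sig{\Sigma}
\newcommand\Om{\Omega}
\newcommand\1{\mathds{1}}
\newcommand\eps{\varepsilon}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\dotprod}[2]{\langle #1 , #2 \rangle}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\relint}{\operatorname{relint}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{A short proof of the Fuglede conjecture for convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B10, 52B11, 52C22}
\keywords{Fuglede's conjecture, spectral set, weak tiling, convex polytope, tangent cone}

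\begin{abstract}
Lev and Matolcsi proved that if a convex body in $\R^d$ carries an orthogonal basis of exponentials, then it is a polytope which tiles the space face-to-face along a lattice. We give a short proof of this theorem, with no use of the Fourier transform. A weak tiling is obtained directly from exponential sums that concentrate at a point. Its tangent cones, projected to a line or to a plane, satisfy a finite system of linear equations. This one system yields the symmetry of the body, the symmetry of its facets, and the belt condition of Venkov and McMullen.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A bounded Borel set $\Om \subset \R^d$ of positive measure is called \emph{spectral} if, for some countable set $\Lam \subset \R^d$, the functions
\[
e_\lam(x) = e^{2\pi i \dotprod{\lam}{x}}, \quad \lam \in \Lam,
\]
form an orthogonal basis of $L^2(\Om)$. One then calls $\Lam$ a \emph{spectrum} of $\Om$. Fuglede \cite{Fug74} showed that every set which tiles $\R^d$ along a lattice is spectral, and conjectured that the spectral sets are exactly the translational tiles. For general sets this is false, as Tao \cite{Tao04} was the first to show. Both implications fail for $d \geq 3$ (see \cite{KM10}), and a recent preprint \cite{Zha26} gives counterexamples in the plane.

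The situation is different for \emph{convex bodies}, that is, compact convex sets with interior points. Convex tiles are lattice tiles \cite{Ven54, McM80}, so they are spectral. The converse was proved for planar bodies in \cite{IKT03}, for three-dimensional polytopes in \cite{GL17}, and in full by Lev and Matolcsi \cite{LM22}:

\begin{thm}
\label{thmMain}
Every spectral convex body $K \subset \R^d$ is a convex polytope, and there is a lattice $L$ such that the translates $K+t$, $t \in L$, form a face-to-face tiling of $\R^d$.
\end{thm}

The purpose of this paper is to give a simpler proof of this theorem.

\subsection{}
As in \cite{LM22}, the tiling will come from the classical criterion of Venkov \cite{Ven54} and McMullen \cite{McM80}, see also \cite[Section 32.2]{Gru07}.

\begin{thm}[Venkov, McMullen]
\label{thmVM}
A convex body $K \subset \R^d$ admits a face-to-face lattice tiling if the following conditions hold:
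\begin{enumerate}
\item[(i)] $K$ is a polytope;
\item[(ii)] $K$ is centrally symmetric;
\item[(iii)] every facet of $K$ is centrally symmetric;
\item[(iv)] every belt of $K$ has $4$ or $6$ facets.
\end{enumerate}
\end{thm}

Here \emph{facets} and \emph{subfacets} are faces of dimension $d-1$ and $d-2$. To obtain the \emph{belt} of a subfacet $G$, choose a facet containing $G$, reflect $G$ in its center, cross over to the other facet containing the reflected subfacet, and repeat. The belt consists of the facets visited.

The existing proof verifies these conditions by several different methods. Condition (ii) is due to Kolountzakis \cite{Kol00}, see also \cite{KP02}. Condition (iii) is due to Greenfeld and Lev \cite{GL17}, who used the asymptotics of the Fourier transform of $\1_K$. Conditions (i) and (iv) were proved in \cite{LM22}. There, the diffraction measure of a spectrum is used to construct a ``weak tiling'', and (iv) is reached through volume estimates in thin neighborhoods of facets and subfacets. Later, Kolountzakis, Lev and Matolcsi \cite{KLM23, KLM25} deduced (ii) and (iii) from weak tiling as well. Their arguments also rest on zero-free regions of the Fourier transform of $\1_K$.

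\subsection{}
We keep the notion of weak tiling from \cite{LM22}, in the following form.

\begin{definition}
A bounded Borel set $\Om \subset \R^d$ is a \emph{weak tile} if there is a positive, locally finite Borel measure $\mu$ on $\R^d$ such that
\begin{equation}
\label{eqWT}
\mu(\{0\}) \geq 1 \qquad \text{and} \qquad \mu(x - \Om) = 1 \quad \text{for a.e.\ } x \in \R^d.
\end{equation}
\end{definition}

Since $\mu(x-\Om) = (\1_\Om \ast \mu)(x)$, this says that the translates $\Om + t$, weighted by $\mu$, cover the space exactly once, and that $\Om$ itself is present with full weight. Theorem \ref{thmMain} follows at once from Theorem \ref{thmVM} and the next two statements.

\begin{thm}
\label{thmA}
Every spectral set is a weak tile.
\end{thm}

\begin{thm}
\label{thmB}
Every convex body which is a weak tile satisfies {\rm (i)--(iv)}.
\end{thm}

Both statements are known, the first from \cite{LM22} and the second from \cite{LM22, KLM23}. We prove them from scratch. The simplification has two sources.

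First, the measure $\mu$ can be written down directly. If $p$ is any exponential sum with frequencies in a spectrum, then $|p|^2$ has the same integral over all translates of $\Om$, and by completeness $|p|^2$ can be made to approximate a point mass on $\Om$. No diffraction theory or distributions are needed, nor any information on the spacing of the spectrum.

Second, a weak tiling by a polytope can be magnified at a point and then projected along a subspace. The result is a \emph{finite} weighted tiling by cones (Lemma \ref{lemCones}). In the plane this is a weighted tiling of a cycle of length $2n$ by arcs of lengths $n-1$, $n$ and $2n$, from which both (iii) and (iv) are read off. This takes the place of the Fourier asymptotics and of Sections 5 and 6 of \cite{LM22}.

Several ideas are borrowed. The invariance of the integral of $|p|^2$ is the familiar unitarity of the group of local translations of a spectral set \cite{Fug74, DJ15}. Squared moduli of exponential sums, with all coefficients equal, also underlie the construction in \cite{LM22} and its finite analogue in \cite{KMMS22}. Our proof of (i) is a condensed form of the argument in \cite[Section 4]{LM22}. The derivation of (ii) and (iii) from Minkowski's theorem and subexponential growth adapts to measures an argument of Gravin, Robins and Shiryaev \cite{GRS12} for multiple tilings. Finally, inspecting the angles around a subfacet is the classical way to bound the belts of a proper tile \cite{Ven54, McM80}; see \cite{YZ17} for its use in planar multiple tilings.

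\subsection{}
Section \ref{secPrelim} lists the facts from convexity that we quote. Theorem \ref{thmA} is proved in Section \ref{secWeak}, and condition (i) in Section \ref{secPolytope}. Section \ref{secProj} contains two lemmas on projections, which give (ii), (iii) and (iv) in Section \ref{secTile}.

\section{Preliminaries}
\label{secPrelim}

\subsection{Notation}
We write $B_r$ for the closed ball of radius $r$ about the origin, $m$ for Lebesgue measure, and $m_k$ for $k$-dimensional volume ($m_0$ is counting measure). The boundary and the relative interior of $A$ are $\bd(A)$ and $\relint(A)$. A polytope is counted among its own faces, and the empty set is not. A face is \emph{parallel} to a linear subspace $V$ if its affine hull contains a translate of $V$.

\subsection{Convex bodies}
Apart from Theorem \ref{thmVM}, we quote two classical results, both of which are also used in the existing proof. A boundary point of a convex body is \emph{regular} if only one support hyperplane passes through it. The first result is that the regular points are dense in the boundary \cite[Section 5.1]{Gru07}. For the second, let $S(A,\xi)$ be the set of points of $A$ at which $\dotprod{\cdot}{\xi}$ is maximal.

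\begin{thm}[{Minkowski, see \cite[Corollary 18.1]{Gru07}}]
\label{thmMink}
Let $A \subset \R^k$ be a convex polytope with interior points. If $m_{k-1}(S(A,\xi)) = m_{k-1}(S(A,-\xi))$ for every unit vector $\xi$, then $A$ is centrally symmetric.
\end{thm}

The \emph{tangent cone} of such a polytope at a point $y \in A$ is the increasing union
\[
T_A(y) := \bigcup_{i=1}^{\infty} i\,(A-y).
\]
It consists of the vectors $u$ with $\dotprod{u}{\xi} \leq 0$ for the outer normals $\xi$ of all facets through $y$. So it depends only on the face whose relative interior contains $y$. For $y \notin A$ we set $T_A(y) := \varnothing$. Then for all $y$ and $u$,
\begin{equation}
\label{eqLimit}
\lim_{i \to \infty} \1_A(y + u/i) = \1_{T_A(y)}(u).
\end{equation}

\subsection{Weak tiling}
Translating $\Om$ changes neither its spectra nor the measures satisfying \eqref{eqWT}. We will need the following bound (compare \cite[Lemma 2.4]{LM22}).

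\begin{lem}
\label{lemBound}
Let $\Om \subset B_R$ be a Borel set of positive measure, and let $\mu$ be a positive, locally finite measure with $\mu(x-\Om)=1$ a.e. Then $\mu(B_r + a) \leq m(B_{r+R})/m(\Om)$ for all $r>0$ and $a \in \R^d$.
\end{lem}

\begin{proof}
The ball $B := B_{r+R}+a$ contains $\Om+t$ for every $t \in B_r+a$. Hence
\[
m(B) = \int_B \mu(x-\Om)\,dx = \int m(B \cap (\Om+t))\,d\mu(t) \geq m(\Om)\,\mu(B_r+a). \qedhere
\]
\end{proof}

\section{Spectral sets are weak tiles}
\label{secWeak}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\Lam$ be a spectrum of $\Om$, and let $p = \sum c_\lam e_\lam$ be a finite sum with frequencies in $\Lam$. Translating $p$ does not change the moduli of its coefficients, so orthogonality gives
\begin{equation}
\label{eqParseval}
\int_{\Om - x} |p|^2\,dm = m(\Om) \sum |c_\lam|^2 \quad \text{for every } x \in \R^d.
\end{equation}

Translate $\Om$ so that $m(\Om \cap B_r)>0$ for all $r>0$. By completeness, there is such a sum $p_n$ which has norm $1$ in $L^2(\Om)$ and lies within distance $1/n$ of a unit vector that vanishes outside $B_{1/n}$. Define $d\mu_n(t) := |p_n(-t)|^2\,dt$. By \eqref{eqParseval} and the choice of $p_n$,
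\[
\mu_n(x-\Om) = 1 \quad \text{for all } x, \qquad \mu_n(B_{1/n}) \geq (1-1/n)^2.
\]
Lemma \ref{lemBound} bounds the $\mu_n$ uniformly on each ball. After passing to a subsequence, they therefore converge vaguely (that is, against all $\varphi \in C_c(\R^d)$) to a positive, locally finite measure $\mu$.

For each $r>0$ we have $\mu(B_r) \geq \limsup \mu_n(B_r) \geq 1$, and so $\mu(\{0\}) \geq 1$. If $\varphi \in C_c(\R^d)$, then $\psi(t) := \int_\Om \varphi(y+t)\,dy$ is also in $C_c(\R^d)$, and
\[
\int \varphi(x)\,\mu(x-\Om)\,dx = \int \psi\,d\mu = \lim \int \psi\,d\mu_n = \lim \int \varphi(x)\,\mu_n(x-\Om)\,dx = \int \varphi\,dm.
\]
Thus $\mu(x-\Om)=1$ a.e.
\end{proof}

\section{Convex weak tiles are polytopes}
\label{secPolytope}

The rest of the paper proves Theorem \ref{thmB}. We fix a convex body $K \subset \R^d$ and a measure $\mu$ satisfying \eqref{eqWT} for $K$. The case $d=1$ is trivial, so we assume $d \geq 2$.

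\begin{proof}[Proof of condition {\rm (i)}]
The measure $\nu := \mu - \delta_0$ is positive. The function $\nu(x-K)$ equals $0$ a.e.\ in $K$, and $1$ a.e.\ outside $K$.

Integration over $K$ gives $\int m(K \cap (K+t))\,d\nu(t) = 0$. So for $\nu$-a.e.\ $t$, the bodies $K$ and $K+t$ are separated by a hyperplane, and this hyperplane supports $K$ at every point of $K \cap (K+t)$. It follows that if $x,x'$ are regular boundary points with different support hyperplanes, then $\nu$-almost no translate $K+t$ contains both of them. In other words,
\[
\nu\big((x-K) \cap (x'-K)\big) = 0.
\]
On the other hand, each $x \in \bd(K)$ is a limit of points $y$ with $\nu(y-K)=1$. Every neighborhood of the compact set $x-K$ thus has mass at least $1$, and hence
\[
\nu(x-K) \geq 1.
\]

All the sets $x-K$ lie in $K-K$. Therefore at most $\nu(K-K)<\infty$ hyperplanes support $K$ at regular points. By density, these hyperplanes cover $\bd(K)$. Let $K' \supset K$ be the intersection of the corresponding support halfspaces. The interior of $K'$ is connected, meets $K$ and misses $\bd(K)$, so it is contained in $K$. Hence $K=K'$ is a polytope.
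\end{proof}

\section{Projections of a weak tiling}
\label{secProj}

\subsection{}
Let $V \subset \R^d$ be a linear subspace of dimension $k<d$. We say that a property holds for \emph{$V$-a.e.}\ $x$ if, on \emph{every} translate of $V$, it holds a.e.\ with respect to $m_k$.

Let $\pi$ be the orthogonal projection onto $V^\perp$, and consider the polytope $P := \pi(K)$ in $V^\perp$. For a face $Q$ of $P$, let $C_Q$ be the tangent cone of $P$ at the points of $\relint(Q)$, and put
\[
K_Q := K \cap \pi^{-1}(\relint(Q)).
\]
These finitely many sets partition $K$. Given $x$, we call $\mu(x-K_Q)$ the \emph{weight} of the cone $C_Q$.

\begin{lem}
\label{lemCones}
For $V$-a.e.\ $x$ we have
\begin{equation}
\label{eqCones}
\sum_Q \mu(x-K_Q)\,\1_{C_Q} = 1 \quad \text{a.e.\ on } V^\perp.
\end{equation}
\end{lem}

\begin{proof}
Let $x$ be any point of $\R^d$. By \eqref{eqWT}, almost every $u \in \R^d$ satisfies
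\[
\int \1_K(x-t+u/i)\,d\mu(t) = 1 \quad \text{for all } i=1,2,\dots
\]
For fixed $u$ the integrands vanish outside a common bounded set. So \eqref{eqLimit} and dominated convergence give
\begin{equation}
\label{eqBlowup}
\int \1_{T_K(x-t)}(u)\,d\mu(t) = 1 \quad \text{for a.e.\ } u \in \R^d.
\end{equation}

Let $N$ be the union of those facets of $K$ that are not parallel to $V$. A translate of $N$ meets a translate $W$ of $V$ in a set of $m_k$-measure zero, so
\[
\int_W \mu(x-N)\,dm_k(x) = \int m_k(W \cap (N+t))\,d\mu(t) = 0.
\]
Thus $\mu(x-N)=0$ for $V$-a.e.\ $x$.

If $y \in K_Q \setminus N$, then all facets through $y$ are parallel to $V$, so $T_K(y)+V = T_K(y)$. Since $\pi(T_K(y)) = T_P(\pi(y)) = C_Q$, this means that $T_K(y) = \pi^{-1}(C_Q)$. Consequently, when $\mu(x-N)=0$, the integral in \eqref{eqBlowup} equals $\sum_Q \mu(x-K_Q)\,\1_{C_Q}(\pi(u))$.
\end{proof}

\subsection{}
The second lemma turns an equality of weights into an equality of volumes.

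\begin{lem}
\label{lemVolume}
Let $X$ and $Y$ be compact sets, each covered by finitely many translates of $V$. If $\mu(x-X) = \mu(x-Y)$ for $V$-a.e.\ $x$, then $m_k(X) = m_k(Y)$.
\end{lem}

\begin{proof}
The additive group $\Gamma$ generated by $V \cup X \cup Y$ is a countable union of translates of $V$. For $\eps>0$ let $Z := \int_\Gamma e^{-\eps|t|}\,d\mu(t)$. We have $Z \geq \mu(\{0\}) \geq 1$, and $Z<\infty$ by Lemma \ref{lemBound}. The set $X+t$ lies in $\Gamma$ if $t \in \Gamma$, and misses $\Gamma$ otherwise. So by Tonelli's theorem,
\[
\int_\Gamma e^{-\eps|x|}\,\mu(x-X)\,dm_k(x) = \int_\Gamma \int_X e^{-\eps|t+y|}\,dm_k(y)\,d\mu(t).
\]
If $X \cup Y \subset B_R$, then the right side lies between $e^{-\eps R} Z\,m_k(X)$ and $e^{\eps R} Z\,m_k(X)$. The same is true with $Y$ in place of $X$, and the two left sides are equal by hypothesis. Dividing by $Z$ and letting $\eps \to 0$ proves the lemma.
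\end{proof}

\section{Convex weak tiles can tile by translations}
\label{secTile}

\subsection{}
We first project onto a line.

\begin{proof}[Proof of condition {\rm (ii)}]
Let $\xi$ be a unit vector and $V := \xi^\perp$. Then $P$ is a segment. Its cones are the whole line and two opposite half-lines, and by \eqref{eqCones} the half-lines have equal weights. That is,
\[
\mu(x - S(K,\xi)) = \mu(x - S(K,-\xi)) \quad \text{for $V$-a.e.\ } x.
\]
By Lemma \ref{lemVolume}, the sets $S(K,\xi)$ and $S(K,-\xi)$ have the same $(d-1)$-dimensional volume. Now Theorem \ref{thmMink} applies.
\end{proof}

\subsection{}
Translate $K$ so that $K=-K$, and let $\dim V = d-2$. Then $P=-P$ is a polygon. List its vertices counterclockwise as $v_1,\dots,v_{2n}$, where $n \geq 2$ and indices are read modulo $2n$, and set
\[
G_j := K \cap \pi^{-1}(v_j), \qquad F_j := K \cap \pi^{-1}([v_j,v_{j+1}]).
\]
Note that $G_{j+n} = -G_j$. Every facet of $K$ parallel to $V$ has its normal in $V^\perp$ and projects onto a segment, so it is one of the $F_j$.

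The rays spanned by the edge vectors $w_j := v_{j+1}-v_j$ cut the plane $V^\perp$ into $2n$ sectors. Let $\Sig_j$ be the sector from $w_j$ to $w_{j+1}$. The tangent cone at $v_j$ runs counterclockwise from $w_j$ to $-w_{j-1} = w_{j+n-1}$, and the one at the edge $[v_j,v_{j+1}]$ runs from $w_j$ to $-w_j = w_{j+n}$. Hence
\begin{equation}
\label{eqSectors}
C_{v_j} = \Sig_j \cup \dots \cup \Sig_{j+n-2}, \qquad
C_{[v_j,v_{j+1}]} = \Sig_j \cup \dots \cup \Sig_{j+n-1}, \qquad
C_P = V^\perp.
\end{equation}
Denote the weights of these cones by $a_j = \mu(x-G_j)$, $b_j$ and $c$ respectively. Identity \eqref{eqCones} says that the cones containing any given sector have total weight $1$:
\begin{equation}
\label{eqCycle}
(a_{j-n+2} + \dots + a_j) + (b_{j-n+1} + \dots + b_j) + c = 1 \quad \text{for all } j.
\end{equation}

\begin{proof}[Proof of condition {\rm (iii)}]
Add the equations \eqref{eqCycle} for the opposite sectors $\Sig_{j-1}$ and $\Sig_{j-1+n}$. Each $b_i$ appears once, and so does each $a_i$ other than $a_j$ and $a_{j+n}$. Therefore
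\[
a_j + a_{j+n} = \sum_{i=1}^{2n} (a_i+b_i) + 2c - 2,
\]
which is independent of $j$. As this holds for $V$-a.e.\ $x$, Lemma \ref{lemVolume} applies to any two of the disjoint unions $G_j \cup (-G_j)$. We obtain
\begin{equation}
\label{eqEqual}
m_{d-2}(G_1) = m_{d-2}(G_2) = \dots = m_{d-2}(G_{2n}).
\end{equation}

Now let $F$ be a facet of $K$ with normal $\xi$, and let $\eta$ be a unit vector orthogonal to $\xi$. Take $V := \{\xi,\eta\}^\perp$. Then $F=F_j$ for some $j$, the edge $[v_j,v_{j+1}]$ has direction $\pm\eta$, and the two sets $S(F,\pm\eta)$ are $G_j$ and $G_{j+1}$. Their volumes agree by \eqref{eqEqual}. Theorem \ref{thmMink}, applied in the hyperplane of $F$, shows that $F$ is centrally symmetric.
\end{proof}

\subsection{}
It remains to count the facets in a belt.

\begin{proof}[Proof of condition {\rm (iv)}]
Let $G$ be a subfacet of $K$, and let $V$ be the linear span of $G-G$. The two facets which meet in $G$ are parallel to $V$, so $G$ is one of the $G_j$. By \eqref{eqEqual}, all the $G_j$ are subfacets. Each $F_j$ is then a facet, and reflection in its center exchanges $G_j$ with $G_{j+1}$. So the belt of $G$ is $F_1,\dots,F_{2n}$, and we have to show that $n \leq 3$.

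Suppose that $n \geq 4$, and number the vertices so that $G = G_{n+2}$. Since $G$ has positive $m_{d-2}$-measure in a translate of $V$, there is a point $x \in G$ at which \eqref{eqCones} holds. For this point $0 \in x-G$, so the cone
\[
C_{v_{n+2}} = \Sig_{n+2} \cup \dots \cup \Sig_{2n}
\]
has weight $\mu(x-G) \geq \mu(\{0\}) \geq 1$. Every other cone of positive weight is therefore contained in $\Sig_1 \cup \dots \cup \Sig_{n+1}$, and by \eqref{eqSectors} it consists of $n-1$ or $n$ consecutive sectors.

Such a cone is too short to contain both $\Sig_1$ and $\Sig_{n+1}$. But it has at least $n-1$ sectors, so if it contains $\Sig_1$ then it contains $\Sig_1,\dots,\Sig_{n-1}$, and if it contains $\Sig_{n+1}$ then it contains $\Sig_3,\dots,\Sig_{n+1}$. Since $n \geq 4$, in both cases it contains $\Sig_3$ (see Figure \ref{figSectors}). The cones containing $\Sig_1$ have total weight $1$, and so do those containing $\Sig_{n+1}$. Hence the cones containing $\Sig_3$ have total weight at least $2$, contrary to \eqref{eqCycle}.
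\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9, line width=0.3mm]
\fill[black!15] (0,0) -- (225:2.6) arc (225:360:2.6) -- cycle;
\foreach \j in {1,...,8}{
  \draw[black!60] (0,0) -- ({45*\j}:2.6);
  \node at ({45*\j-22.5}:2.15) {$\Sig_{\j}$};
}
\draw[blue!70!black, line width=0.6mm] (0:1.0) arc (0:135:1.0);
\draw[red!80!black, line width=0.6mm] (90:1.4) arc (90:225:1.4);
\end{tikzpicture}
\caption{The case $n=4$. The shaded cone has full weight. The cones which cover $\Sig_1$ and those which cover $\Sig_5$ are forced to overlap in $\Sig_3$.}
\label{figSectors}
\end{figure}

This proves Theorem \ref{thmB}, and with it Theorem \ref{thmMain}.

\end{document}
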